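\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[The toric code under bursts of all sizes]{The toric code under bursts of all sizes:\\ sharp tail conditions for a threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
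The standard threshold theorems for the toric code assume that the probability of many simultaneous faults is exponentially small in their number. This fails when errors come in \emph{bursts} whose radius $R$ has a heavy tail. In 2014, Fowler and Martinis predicted that a tail $\P(R\geq r)\asymp r^{-\alpha}$ is tolerated for every $\alpha>2$, because the error rate per qubit is then bounded, and that the logical error rate of a code of side $L$ decays like $L^{2-\alpha}$.

We prove both predictions for the toric code memory with faulty measurements, for arbitrary errors inside the bursts. The decoder runs in polynomial time: it is minimum-weight matching for a strongly \emph{concave} distance. Ordinary matching is not enough. For $2<\alpha<3$, the errors can be chosen so that it fails at every positive burst rate.

We also locate the point at which the threshold disappears, and find that a bounded error rate per qubit does not suffice. For tails $r^{-2}\exp(-\theta\sqrt{\log r})$, the critical value of $\theta$ is $4\sqrt{\log 2}$ when the decoder is told where the bursts are, and $4\sqrt{\log 3}$ when it is not. Above the critical value, at low burst rates, the logical error rate has the same order as the rate of bursts that cover the torus. Below it, every decoder can be defeated in a number of rounds that does not grow with $L$, however low the burst rate. Both directions are proved by renormalisation on nested space-time blocks.
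\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Outline}

The problem and its history are described in Section~\ref{ss.back}. In Section~\ref{ss.model} we formulate error correction as a question about random edge sets of a graph, after which no quantum mechanics is needed. Section~\ref{ss.res} contains three theorems, on power-law tails, on the boundary between existence and absence of a threshold, and on ordinary matching. In Section~\ref{ss.disc} we comment on the methods and on what remains open. The proofs occupy Sections~\ref{s.poly}--\ref{s.ord}.

\subsection{Background}
\label{ss.back}

\subsubsection{Thresholds and correlated noise}

The toric code (Kitaev~\cite{K03}) stores quantum information in an $L\times L$ array of qubits on which local checks are measured repeatedly. Dennis, Kitaev, Landahl and Preskill~\cite{DKLP02} showed that it has a \emph{threshold}: if qubits and measurements fail independently at a low enough rate, then the probability of losing the information tends to zero as $L\to\infty$. Their path-counting proof extends to \emph{local stochastic} noise, for which any $k$ given locations are all faulty with probability at most $p^k$. The same assumption underlies proofs by cluster decomposition, from Bravyi and Haah~\cite{BH13} to the recent work of Ren, Davydova, Balasubramanian and Bauer~\cite{RDBB26}. The threshold theorems for long-range Hamiltonian noise (Aharonov, Kitaev and Preskill~\cite{AKP06}, Preskill~\cite{P13}) likewise require couplings of many qubits to be absent or strongly suppressed.

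In actual devices, a single event can damage a large area. Cosmic-ray impacts on superconducting chips are the best known example (McEwen et al.~\cite{M22}). Fowler and Martinis~\cite[Section~II]{FM14} introduced a model in which each fault randomises all qubits within a random distance $R$. For $\P(R\geq r)\asymp r^{-\alpha}$, they observed that there is no threshold when $\alpha=2$, and they made two predictions for $\alpha>2$:
\begin{itemize}
\item[(I)] Arbitrary reliability can be reached. The reason given is that the total error rate at one qubit is bounded by a multiple of the fault rate.
\item[(II)] For large $L$, the logical error rate is dominated by single large events and decays like $L^{2-\alpha}$.
\end{itemize}
The regime in (II) was beyond the reach of their simulations. The theorems quoted above do not apply, because the probability that a given square is entirely damaged decays only polynomially in its area. We are not aware of a proof of either prediction.

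Later work has mostly been numerical or has treated other models. Nickerson and Brown~\cite{NB19} showed by simulation that matching copes better with correlated strings of errors when its weight is a suitable function of distance. Sriram et al.~\cite{S24} studied the effect of rare regions with a raised error rate. Tan, Pattison, McEwen and Preskill~\cite{TPMP26} simulated a single burst that moderately raises the error rate of the whole code for one round. They name bursts of limited spatial extent among the extensions that they do not analyse.

\subsubsection{Heavy tails in percolation}

The reasoning behind (I) resembles a theorem of Gou\'er\'e~\cite{G08}: Poisson balls of finite mean volume do not percolate at low intensity. However, measurements are faulty, so decoding takes place in space-time, where a burst is a flat plate. Enclosing each plate in a three-dimensional ball is useless for $\alpha\leq3$, because these balls cover all of space-time. Heavy tails in a single direction arise for the renewal contact process on $\Z^d$. There, Fontes, Mountford, Ungaretti and Vares~\cite{FMUV} obtained a subcritical phase under a moment condition of the form $x\exp(\theta\sqrt{\log x})$ with $\theta>4\sqrt{d\log2}$. A correction of this form turns out to decide our problem.

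\subsection{The model}
\label{ss.model}

\subsubsection{The space-time graph}

We use the standard description of repeated faulty measurement~\cite{DKLP02}, for one of the two types of Pauli error. The other type is decoded separately in the same way. Let $\T=(\Z/L\Z)^2$ with $L\geq3$, and write $|x-y|$ for the $\ell^\infty$-distance on $\T$. For $n$ faulty rounds followed by a perfect one, put
\[
V=\T\times\{0,\dots,n\},
\]
with nearest-neighbour edges. A \emph{horizontal} edge lies in a layer $\T\times\{t\}$ and stands for an error on a qubit. A \emph{vertical} edge joins $(x,t)$ to $(x,t+1)$ and stands for a wrong measurement outcome.

Edge sets are added modulo $2$. The \emph{syndrome} $\partial E$ of an edge set $E$ is the set of its vertices of odd degree. The \emph{class} $[E]\in(\Z/2\Z)^2$ has as its $i$-th entry the parity of the number of edges of $E$ along which the $i$-th space coordinate changes between $L-1$ and $0$. Both maps are additive. A \emph{non-trivial cycle} is an edge set $C$ with $\partial C=\emptyset$ and $[C]\neq0$.

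\subsubsection{Bursts}

Let $R$ be a random variable in $\N=\{1,2,\dots\}$, with tail $F(r)=\P(R\geq r)$. Given the \emph{burst rate} $p>0$, let $\omega$ be a Poisson process on $\T\times\{0,\dots,n-1\}\times\N$ with intensity $p\,\P(R=r)$ at $(x,t,r)$. A point $b=(x_b,t_b,r_b)$ of $\omega$ is a \emph{burst}, with centre $(x_b,t_b)$ and support
\[
D_b=\{x\in\T\colon |x-x_b|\leq r_b\}\times\{t_b,t_b+1\}.
\]
An edge is \emph{damaged} if some $D_b$ contains both its ends. A \emph{noise rule} is any way of choosing, given $\omega$ and possibly at random, a set $E$ of damaged edges, called the \emph{error}. Under the \emph{uniform rule}, which is the analogue of the randomisation in~\cite{FM14}, each damaged edge lies in $E$ independently with probability $\frac12$. A given edge is damaged with probability at most $2p\,\E[(2R+1)^2]$, so the error rate per qubit is $O(p)$ whenever $\E[R^2]<\infty$.

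\begin{remark}
Suppose that each round is carried out by a local Clifford circuit of bounded depth. Then Pauli faults in round $t$ within distance $r$ of $x$ amount to wrong outcomes in that round and qubit errors after it, all within distance $r+O(1)$ of $x$. Our upper bounds hold for every noise rule, so they also cover such circuit-level bursts.
\end{remark}

\subsubsection{Decoders}

A \emph{decoder} returns an edge set $\widehat E$ with $\partial\widehat E=\partial E$. It \emph{fails} if $[E+\widehat E]\neq0$. A \emph{heralded} decoder is a function of $\partial E$ and $\omega$. A \emph{blind} decoder is a function of $\partial E$ alone. For a reason that will appear shortly, we label the heralded case by $q=2$ and the blind case by $q=3$, and set
\[
P_q(L,n,p)=\min_{\text{decoders of type }q}\ \max_{\text{noise rules}}\ \P(\text{failure}).
\]
Clearly $P_2\leq P_3$. We say that there is a \emph{threshold} if, for some $p>0$, $\lim_{L\to\infty}P_q(L,n,p)=0$ for every $n$.

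\subsection{Main results}
\label{ss.res}

\subsubsection{Power-law tails}

Predictions (I) and (II) hold for the toric code memory, whatever happens inside the bursts.

\begin{theorem}\label{T.power}
{\bf [Threshold and logical error rate]}\\
Suppose that $F(r)\asymp r^{-\alpha}$ with $\alpha>2$. There are $p_0,c,C,L_0\in(0,\infty)$ such that, for all $p\leq p_0$, $L\geq L_0$ and $n\geq1$,
\[
c\min\{1,pnL^{2-\alpha}\}\leq P_2(L,n,p)\leq P_3(L,n,p)\leq C\,pnL^{2-\alpha}.
\]
The upper bound is achieved by a blind decoder that runs in time polynomial in $L$ and $n$. The lower bound already holds under the uniform rule.
\end{theorem}

\noindent
For the upper bound see Sections~\ref{s.poly}--\ref{s.ren}, and for the lower bound Section~\ref{ss.prep}.

\subsubsection{The dichotomy}

To find where the threshold is lost, we look at tails just lighter than $r^{-2}$. Put
\[
\theta_q=4\sqrt{\log q},\qquad\text{so that}\qquad \theta_2\approx3.33,\quad\theta_3\approx4.19.
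\]

\begin{theorem}\label{T.dich}
{\bf [Sharp tail condition]}\\
Let $q\in\{2,3\}$.
\begin{itemize}
\item[\textup{(a)}] {\bf [Threshold]} Suppose that $F(r)=O\big(r^{-2}e^{-\theta\sqrt{\log r}}\big)$ for some $\theta>\theta_q$. There are $p_0,C,L_0\in(0,\infty)$ such that, for all $p\leq p_0$, $L\geq L_0$ and $n\geq1$,
\[
P_q(L,n,p)\leq C\,pn\,e^{-\theta\sqrt{\log L}}.
\]
This is achieved by a polynomial-time decoder.
\item[\textup{(b)}] {\bf [No threshold]} Suppose that $F(r)\geq r^{-2}e^{-\theta\sqrt{\log r}}$ for some $\theta<\theta_q$ and all large $r$. For every $p>0$ there is an $n_0$ such that
\[
\liminf_{L\to\infty}P_q(L,n,p)\geq\tfrac12,\qquad n\geq n_0.
\]
The noise rule can be chosen independently of the decoder. For $q=2$, it can be taken to be the uniform rule.
\end{itemize}
\end{theorem}

\noindent
Part (a) is established in Sections~\ref{s.poly}--\ref{s.ren} and part (b) in Section~\ref{s.abs}.

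When $F(r)\asymp r^{-2}e^{-\theta\sqrt{\log r}}$, the bound in (a) has the correct order for as long as it is below $1$, by \eqref{single} below. For such tails $\E[R^2]<\infty$ for every $\theta>0$. Hence the reason offered for prediction (I) is not sufficient. If $0<\theta<\theta_2$, then the error rate per qubit can be made arbitrarily small, and yet the uniform rule destroys the memory in bounded time. If $\theta_2<\theta<\theta_3$, then a threshold exists with heralding and does not exist without it.

\para{Heuristics.}
Call a damaged path that climbs through many layers a \emph{tower}. Suppose that a square of side $e^u$ typically carries a tower of height $e^y$. A burst that covers the square and arrives at the right time joins two towers into one of double height. Such a burst is present with probability roughly $e^{y-\theta\sqrt u}$. To find one, we must therefore increase the logarithm $2u$ of the area by $\theta\sqrt u-y$.

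A blind decoder must also rule out every other plausible burst configuration. An alternative configuration can hold a second plate directly above the true one, and two plates join three towers. The height is thus multiplied by $q$ in each step, which suggests
\[
\frac{dy}{du}=\frac{2\log q}{\theta\sqrt u-y}.
\]
If $y$ reaches $\theta\sqrt u$, then towers and bursts link up across the torus. A solution $y=\gamma\sqrt u$, which avoids this, requires $\gamma(\theta-\gamma)=4\log q$. This equation has a positive root exactly when $\theta\geq\theta_q$. The double root $\gamma=2\sqrt{\log q}$ tells us how to decode: a distance $r$ in space should cost as much as $e^{\gamma\sqrt{\log r}}$ steps in time.

\subsubsection{Comparison with ordinary matching}

Fix $\sigma>0$. \emph{Ordinary matching}~\cite{DKLP02} returns an edge set with the observed syndrome and with least total weight, where horizontal edges weigh $1$ and vertical edges weigh $\sigma$. It cannot replace our decoder in Theorem~\ref{T.power}.

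\begin{theorem}\label{T.ord}
{\bf [Ordinary matching has no threshold for $\alpha<3$]}\\
Suppose that $\limsup_{r\to\infty}r^3F(r)=\infty$. For all $p,\sigma>0$ there are an $n$ and, for each $L$, a noise rule under which ordinary matching fails with probability tending to $1$ as $L\to\infty$.
\end{theorem}

\noindent
The short argument is in Section~\ref{s.ord}.

\subsection{Discussion}
\label{ss.disc}

\para{Summary.}
On the scale of tails considered here there are two phases. In one, the memory lasts, up to a constant factor, until a single burst covers the code. In the other, its lifetime is bounded in $L$. All power laws with $\alpha>2$ belong to the first phase, and the boundary lies strictly inside the class $\E[R^2]<\infty$. Our results concern storage on the torus, not logical gates. We have not optimised $p_0$, and the proof gives a very small value.

\para{Methods.}
Several ingredients are borrowed. The exchange argument for minimum-weight decoding is from~\cite{DKLP02}. The link between heralded errors and winding cycles is from Stace, Barrett and Doherty~\cite{SBD09}. Randomly shifted nested partitions are a standard tool in approximation algorithms (Bartal~\cite{B96}, Arora~\cite{A98}). Our recursion for the surplus of a block is of the type studied by Derrida and Retaux~\cite{DR14}. A reduction of block events on all scales to a composition of M\"obius maps occurs in Greven, den Hollander, Kliem and Klimovsky~\cite{GHKK14}, with the opposite sign in the denominator. The sharp constants come from three further ingredients: a slowly varying distance, for which nested partitions lose almost nothing; a log-concave test function for the surplus; and a coupling that shifts the bursts of each scale in time by a different amount.

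\para{Open problems.}
The case $\theta=\theta_q$ is not decided. For a blind decoder facing only the uniform rule, Theorem~\ref{T.dich} places the critical value in $[\theta_2,\theta_3]$. We expect it to be $\theta_2$, since large bursts are then visible in the syndrome. We do not know whether ordinary matching fails under the uniform rule for $2<\alpha<3$, nor whether some other two-dimensional scheme tolerates every $R$ with $\E[R^2]<\infty$.

\para{Plan of the proofs.}
\begin{itemize}
\item Section~\ref{s.poly} defines the decoders and shows that a failure forces a long polygon, of which a fixed fraction runs through bursts.
\item Section~\ref{s.ren} shows that such polygons are unlikely.
\item Section~\ref{s.abs} builds towers and derives the lower bounds.
\item Section~\ref{s.ord} treats ordinary matching, and Section~\ref{s.not} lists the symbols.
\end{itemize}

\section{From decoding failures to heavy polygons}
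\label{s.poly}

The upper bounds in Theorems~\ref{T.power} and~\ref{T.dich} are special cases of the following statement, which we prove in this section and the next.

\begin{proposition}\label{P.up}
{\bf [Upper bound]}\\
Let $q\in\{2,3\}$, $\alpha\geq2$ and $\theta\geq0$, with $\theta>\theta_q$ if $\alpha=2$. Put $\varphi(r)=r^{-\alpha}e^{-\theta\sqrt{\log r}}$ and suppose that $F=O(\varphi)$. There are $p_0,C,L_0\in(0,\infty)$ and a polynomial-time decoder of type $q$ whose failure probability is at most $CpnL^2\varphi(L)$, for every noise rule and all $p\leq p_0$, $L\geq L_0$ and $n\geq1$.
\end{proposition}

\subsection{Choice of the constants}
\label{ss.const}

Put $\gamma=2\sqrt{\log q}$. For $\varepsilon\in(0,\frac1{10}]$ and $\beta\in\R$, define
\begin{equation}\label{adef}
a=(q-1)\,\frac{1+2\varepsilon}{1-3\varepsilon},\qquad
\chi(\kappa)=\beta\gamma+\frac{2\alpha}{\gamma}\log\kappa,\quad\kappa\geq1.
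\end{equation}
Fix $\varepsilon$ and $\beta$ such that
\begin{equation}\label{choice}
\chi(1+a)<\theta,\qquad\text{and}\qquad\beta>1\ \text{ if }\alpha=2.
\end{equation}
For $\alpha>2$, it suffices to take $\beta$ very negative. For $\alpha=2$, the choice is possible because, as $\varepsilon\downarrow0$ and $\beta\downarrow1$,
\[
\chi(1+a)\to\gamma+\frac{4\log q}{\gamma}=\theta_q<\theta.
\]

Next, define $H(0)=0$ and
\[
H(r)=\exp\big(\gamma\sqrt{B+\log r}\big),\quad r\geq1,
\qquad
\Psi(\ell)=\exp\Big(\frac{\alpha}{\gamma^2}\log^2\ell+\beta\log\ell\Big).
\]
With $\eta=\varepsilon/10$, fix $B$ so large that
\begin{align}
&H(r)+1\leq H(2r)\leq(1+\eta)H(r)\quad\text{for all }r\geq1,\label{H1}\\
&r\mapsto H(r)/r\ \text{ is decreasing on }[1,\infty),\label{H2}\\
&\log\Psi\ \text{ is increasing and concave on }[H(1),\infty).\label{H3}
\end{align}
To see that this can be done, put $y=\log H(r)\geq\gamma\sqrt B$. Then $\log H(2r)-y=\sqrt{y^2+\gamma^2\log2}-y$ is of order $1/y$, which gives \eqref{H1}. Property \eqref{H2} holds once $B>\gamma^2/4$. The derivative of $\log\Psi$ is $(2\alpha\gamma^{-2}\log\ell+\beta)/\ell$, which is positive and decreasing for large $\ell$.

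Expanding the square in $\Psi$ and using $0\leq\sqrt{B+\log r}-\sqrt{\log r}\leq\sqrt B$, we find, for each fixed $\kappa\geq1$,
\begin{equation}\label{PsiH}
\Psi(\kappa H(r))\asymp r^{\alpha}\exp\big(\chi(\kappa)\sqrt{\log r}\big),\qquad r\geq1.
\end{equation}
Finally, fix $\kappa_*\geq1$ with $\chi(\kappa_*)\geq\theta$, and put
\begin{equation}\label{Mdef}
M=\max\{8/\varepsilon^2,\,2\kappa_*/\varepsilon\},\qquad s=L/M,\qquad L_0=2M.
\end{equation}
For $L\geq L_0$ we have $2\leq s\leq L/4$. Below, $c$ and $C$ denote positive constants that do not depend on $L$, $n$ or $p$.

\subsection{The two decoders}

The heralded decoder returns any set of damaged edges with the observed syndrome. Such a set exists, and one can be found by Gaussian elimination.

For the blind decoder, define
\[
\rho\big((x,t),(x',t')\big)=H(|x-x'|)+|t-t'|.
\]
A \emph{link} is a pair of distinct vertices $(x,t),(x',t')$ with $|x-x'|\leq s$. The decoder picks a set $\widehat A$ of links whose set of odd-degree vertices is $\partial E$ and whose total $\rho$-length is minimal. This is a minimum-weight $T$-join problem, which is solved in polynomial time by shortest paths and perfect matching (Edmonds and Johnson~\cite{EJ73}). The decoder then replaces each link of $\widehat A$ by a shortest lattice path between its ends, and returns the sum $\widehat E$ of these paths.

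Since $s\leq L/4$, each space coordinate of such a path moves along the shorter arc of its circle. The class of the path therefore depends only on its ends, and we call it the class of the link.

\subsection{Heavy polygons}

Call a burst \emph{small} if $2r_b\leq s$, and give it the \emph{weight}
\[
w(b)=H(2r_b)+1.
\]
Any two distinct vertices in the support of a small burst $b$ form a link of $\rho$-length at most $w(b)$.

\begin{definition}\label{D.poly}
A \emph{polygon} is a cyclic sequence of vertices in which consecutive vertices form links, called \emph{sides}. Some sides are labelled by small bursts of $\omega$. No burst is used twice, and a side labelled by $b$ has both ends in $D_b$. Let $\len$ be the total $\rho$-length of all sides and $S$ the total weight of the labels. The polygon is \emph{heavy} if
\begin{equation}\label{heavy}
MH(s)\leq\len\leq(q-1)S.
\end{equation}
\end{definition}

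The existence of a heavy polygon depends on $\omega$ only, and not on the noise rule.

\begin{lemma}\label{L.poly}
{\bf [A failure forces a heavy polygon]}\\
If all bursts are small and the decoder of type $q$ fails, then there is a heavy polygon.
\end{lemma}

\begin{proof}
The support of a small burst $b$ is a box that does not wrap around the torus, and it contains every shortest path between two of its vertices. Closed walks in it have class $0$. Hence there is a map $\pi_b\colon D_b\to(\Z/2\Z)^2$ such that every edge or link $\{z,z'\}$ in $D_b$ has class $\pi_b(z)+\pi_b(z')$.

\para{Step 1: the blind decoder.}
Assign each edge of $E$ to one burst that damages it, so that $E=\sum_bE_b$. Form a graph whose vertices are the elements of $V$ and the bursts. Its edges are the links of $\widehat A$, together with a \emph{spoke} from $b$ to each $z\in\partial E_b$. Give this spoke the class $\pi_b(z)$. The classes of the spokes at $b$ add up to $[E_b]$, so the classes of all edges of the graph add up to $[E]+[\widehat E]\neq0$.

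All degrees in this graph are even, because each $|\partial E_b|$ is even and because $\sum_b\partial E_b=\partial E$ is the set of odd-degree vertices of $\widehat A$. The graph thus splits into edge-disjoint self-avoiding circuits, and one of them has non-zero class. In that circuit, replace the two spokes at each burst $b$ by a single side with label $b$. The result is a polygon whose sides have non-zero total class.

Let $A_1\subseteq\widehat A$ consist of the unlabelled sides, and let $A_2$ consist of the labelled sides, counted with multiplicity. Removing $A_1$ from $\widehat A$ and adding $A_2$ modulo $2$ does not change the set of odd-degree vertices. By the minimality of $\widehat A$, we get $\rho(A_1)\leq\rho(A_2)\leq S$. Hence $\len\leq2S$.

\para{Step 2: the heralded decoder.}
Now $E+\widehat E$ is a non-trivial cycle of damaged edges. Apply the construction of Step 1 to this cycle in place of $E$, with no links. We obtain a polygon of non-zero class in which every side is labelled. Hence $\len\leq S$.

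\para{Step 3: the length.}
In both cases, non-zero class means that the shortest spatial displacements along the sides add up to a non-zero element of $L\Z^2$. The spatial lengths $r_i\leq s$ of the sides therefore satisfy $\sum_ir_i\geq L$. By \eqref{H2},
\[
\len\geq\sum_iH(r_i)\geq\sum_ir_i\,\frac{H(s)}{s}\geq MH(s).\qedhere
\]
\end{proof}

\section{Renormalisation on nested blocks}
\label{s.ren}

In Section~\ref{ss.blocks} we compare $\rho$ with a hierarchical distance. In Section~\ref{ss.surplus} we use this comparison to bound all polygons at once by a quantity that is computed block by block. This quantity is estimated in Section~\ref{ss.mob}, and the pieces are put together in Section~\ref{ss.concl}.

\subsection{Randomly shifted blocks}
\label{ss.blocks}

For $j\geq0$, put
\begin{equation}\label{scales}
\ell_j=H(2^j),\qquad\Delta_j=\ell_{j+1}-\ell_j\leq\eta\ell_j,
\end{equation}
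and let $h_j$ be the smallest power of $2$ with $h_j\geq2(j+1)^2\ell_j$. Then $h_j$ divides $h_{j+1}$, and
\begin{equation}\label{hj}
\sum_{j\geq0}\frac{\Delta_j}{h_j}\leq1,\qquad\frac1\varepsilon\leq h_j\leq4(j+1)^2\ell_j.
\end{equation}
The lower bound on $h_j$ holds because \eqref{H1} implies $\ell_0\geq1/\eta$.

The \emph{level} $j(r)$ of a radius $r$, or of a burst with that radius, is the least $j$ with $2^j\geq4r/\varepsilon$. By \eqref{H1},
\begin{equation}\label{wl}
w(b)\leq H(4r_b)\leq\ell_{j(r_b)}.
\end{equation}
Let $K$ be the largest integer with $\ell_{K+1}\leq\varepsilon MH(s)$. If $2r\leq s$, then $2^{j(r)+1}\leq8s/\varepsilon$, and so \eqref{H2} and \eqref{Mdef} give $\ell_{j(r)+1}\leq(8/\varepsilon)H(s)\leq\varepsilon MH(s)$. Thus $K$ is well defined and every small burst has level at most $K$. The maximality of $K$ also gives
\begin{equation}\label{top}
\ell_{K+1}\geq\tfrac12\ell_{K+2}\geq\tfrac12\varepsilon MH(s)\geq\kappa_*H(s).
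\end{equation}

Choose a \emph{shift} $(y,\tau)$ uniformly from $\T\times\{0,\dots,h_K-1\}$, independently of $\omega$. We write $\P^*$ and $\E^*$ for probability and expectation over the shift. Represent $x-y$ in $\{0,\dots,L-1\}^2$. For $0\leq j\leq K$, the \emph{$j$-blocks} are the non-empty level sets in $V$ of the map
\[
(x,t)\mapsto\big(\lfloor(x-y)/2^j\rfloor,\ \lfloor(t+\tau)/h_j\rfloor\big).
\]
These partitions are nested, and a $j$-block $Q$ has $|Q|\leq4^jh_j$ vertices.

If $2^j\geq L$, then the $j$-blocks are not divided in space. Otherwise each coordinate circle is cut at no more than $2L/2^j$ places. Hence, for $z=(x,t)$ and $z'=(x',t')$,
\begin{equation}\label{sep}
\P^*(z,z'\text{ lie in different $j$-blocks})\leq\min\Big\{1,\frac{4|x-x'|}{2^j}\Big\}+\frac{|t-t'|}{h_j}.
\end{equation}

\begin{lemma}\label{L.dist}
{\bf [Small distortion]}\\
For all $z,z'\in V$,
\[
\sum_{j=0}^K\Delta_j\,\P^*(z,z'\text{ lie in different $j$-blocks})\leq(1+\varepsilon)\rho(z,z').
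\]
\end{lemma}

\begin{proof}
By \eqref{hj}, the second term in \eqref{sep} contributes at most $|t-t'|$. The first term vanishes if $x=x'$. Otherwise let $r=|x-x'|$, and choose $i$ with $4r\leq2^i<8r$. By \eqref{H1}, the first term contributes at most
\[
\sum_{j<i}\Delta_j+\sum_{k\geq0}\eta(1+\eta)^k\ell_i2^{-k}
\leq(1+4\eta)\ell_i\leq(1+4\eta)(1+\eta)^3H(r).
\]
The last expression is at most $e^{7\eta}H(r)\leq(1+\varepsilon)H(r)$.
\end{proof}

\subsection{The surplus of a block}
\label{ss.surplus}

For a $j$-block $Q$, let $\xi_Q$ be the number of bursts of level $j$ with centre in $Q$. The \emph{children} of $Q$ are the $(j-1)$-blocks inside it, and a $0$-block has none. Define the \emph{surplus} $X_Q$ recursively by
\begin{equation}\label{surplus}
Y_Q=a\ell_j\xi_Q+\sum_{Q'\text{ child of }Q}X_{Q'},\qquad X_Q=\max\{Y_Q-\Delta_j,0\}.
\end{equation}

\begin{lemma}\label{L.surplus}
{\bf [A heavy polygon creates surplus]}\\
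If $\omega$ has a heavy polygon, then $\P^*(X_Q>0\text{ for some $K$-block }Q)\geq\varepsilon$.
\end{lemma}

\begin{proof}
Fix a heavy polygon. Call a block \emph{visited} if it contains a vertex of the polygon. Let $N_j$ be the number of visited $j$-blocks, and put $\cost=\sum_{j=0}^K\Delta_jN_j$. At least $N_j-1$ sides have their ends in different $j$-blocks. By Lemma~\ref{L.dist}, the definition of $K$ and \eqref{heavy},
\[
\E^*[\cost]\leq\ell_{K+1}+(1+\varepsilon)\len\leq(1+2\varepsilon)\len\leq(1+2\varepsilon)(q-1)S=(1-3\varepsilon)aS.
\]
Let $S'\leq S$ be the total weight of those labels $b$ whose centre lies in a visited $j(r_b)$-block. Apply \eqref{sep} to the centre of $b$ and one end of the side that $b$ labels. This shows that $b$ is left out of $S'$ with probability at most $4r_b2^{-j(r_b)}+1/h_{j(r_b)}\leq2\varepsilon$. Consequently,
\[
\E^*\big[\cost+a(S-S')\big]\leq(1-\varepsilon)aS.
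\]
Since $S>0$, Markov's inequality shows that $\cost<aS'$ with probability at least $\varepsilon$.

For a visited $j$-block $Q$, define $Z_Q=a\ell_j\xi_Q-\Delta_j+\sum_{Q'}Z_{Q'}$, where the sum runs over the visited children of $Q$. Induction on $j$ gives $Z_Q\leq X_Q$. By \eqref{wl}, and because all labels have level at most $K$, the sum of $Z_Q$ over the visited $K$-blocks is at least $aS'-\cost$. When this is positive, some $K$-block has $X_Q>0$.
\end{proof}

\subsection{A M\"obius recursion}
\label{ss.mob}

We now fix the shift and average over $\omega$. Put $m_{-1}=0$ and, for $0\leq j\leq K$,
\[
m_j=\max_{j\text{-blocks }Q}\ \frac1{|Q|}\,\E\big[\Psi(\ell_{j+1}+X_Q)\,1\{X_Q>0\}\big].
\]
The input at level $j\geq0$ consists of the two numbers
\begin{equation}\label{ug}
u_j=p\,\P(j(R)=j)\,\Psi((1+a)\ell_j),\qquad g_j=\frac{4^jh_j}{\Psi(\ell_j)}.
\end{equation}

\begin{lemma}\label{L.mob}
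{\bf [One renormalisation step]}\\
If $g_j(m_{j-1}+u_j)<1$, then
\[
m_j\leq\frac{m_{j-1}+u_j}{1-g_j(m_{j-1}+u_j)}.
\]
\end{lemma}

\begin{proof}
For $x\geq0$, put $\psi(x)=\Psi(\ell_j+x)/\Psi(\ell_j)$. By \eqref{H3}, $\psi(x+x')\leq\psi(x)\psi(x')$. Let $Q$ be a $j$-block. The variable $Y_Q$ is the sum of $\xi_Q$ copies of $a\ell_j$ and of the surpluses of the children $Q'$. Therefore
\[
\psi(Y_Q)1\{Y_Q>0\}\leq\big(1+\psi(a\ell_j)\big)^{\xi_Q}\prod_{Q'}\big(1+\psi(X_{Q'})1\{X_{Q'}>0\}\big)-1.
\]
Indeed, if $Y_Q>0$, then the expansion of the product contains both the term $1$ and the product of $\psi$ over all non-zero summands.

The factors depend on disjoint parts of $\omega$, so they are independent. The variable $\xi_Q$ is Poisson with mean at most $p|Q|\,\P(j(R)=j)$, so the first factor has expectation at most $\exp(|Q|u_j/\Psi(\ell_j))$. The factor belonging to $Q'$ has expectation at most $1+|Q'|m_{j-1}/\Psi(\ell_j)$. With
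\[
\nu=\frac{|Q|(m_{j-1}+u_j)}{\Psi(\ell_j)}\leq g_j(m_{j-1}+u_j)<1,
\]
we obtain $\E[\psi(Y_Q)1\{Y_Q>0\}]\leq e^\nu-1\leq\nu/(1-\nu)$. If $X_Q>0$, then $Y_Q>0$ and $\Psi(\ell_{j+1}+X_Q)=\Psi(\ell_j)\psi(Y_Q)$. Multiplying by $\Psi(\ell_j)/|Q|$ completes the proof.
\end{proof}

\begin{lemma}\label{L.iter}
{\bf [Iteration]}\\
There are $p_0,C\in(0,\infty)$ such that $m_K\leq Cp$ for all $p\leq p_0$, uniformly in $L$, $n$ and the shift.
\end{lemma}

\begin{proof}
If $j(R)=j$, then $R\geq\varepsilon2^j/8$, and so $\P(j(R)=j)\leq C\varphi(2^j)$. By \eqref{PsiH} and \eqref{hj},
\begin{align*}
u_j&\leq Cp\exp\big((\chi(1+a)-\theta)\sqrt{j\log2}\big),\\
g_j&\leq C(j+1)^2\,2^{(2-\alpha)j}\exp\big((1-\beta)\gamma\sqrt{j\log2}\big).
\end{align*}
By \eqref{choice}, it follows that $U=\sum_ju_j\leq Cp$ and $G=\sum_jg_j<\infty$. Choose $p_0$ such that $UG\leq\frac12$ for $p\leq p_0$.

Write $U_j$ and $G_j$ for the sums up to index $j$. We claim that $m_j\leq U_j/(1-U_jG_j)$. For $j=-1$, both sides are zero. If the claim holds for $j-1$, then
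\[
m_{j-1}+u_j\leq x,\qquad\text{where}\quad x=\frac{U_j}{1-U_jG_{j-1}}.
\]
Since $U_jG_j<1$, we have $g_jx<1$. Lemma~\ref{L.mob} gives $m_j\leq x/(1-g_jx)=U_j/(1-U_jG_j)$, which proves the claim. In particular, $m_K\leq2U$.
\end{proof}

\subsection{Proof of Proposition~\ref{P.up}}
\label{ss.concl}

The probability that some burst is not small is at most $pnL^2F(s/2)\leq CpnL^2\varphi(L)$. For every shift, Markov's inequality and Lemma~\ref{L.iter} give
\[
\P(X_Q>0\text{ for some $K$-block }Q)\leq\sum_Q\frac{|Q|\,m_K}{\Psi(\ell_{K+1})}\leq\frac{CpnL^2}{\Psi(\ell_{K+1})}.
\]
By \eqref{top}, \eqref{PsiH} and the choice of $\kappa_*$,
\[
\Psi(\ell_{K+1})\geq\Psi(\kappa_*H(s))\geq\frac{c}{\varphi(s)}.
\]
Moreover, $\varphi(s)\leq C\varphi(L)$ because $s=L/M$. Averaging over the shift and using Lemma~\ref{L.surplus}, we conclude that
\[
\P(\omega\text{ has a heavy polygon})\leq\varepsilon^{-1}CpnL^2\varphi(L).
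\]
The proposition now follows from Lemma~\ref{L.poly}. \qed

\section{Absence of a threshold}
\label{s.abs}

Section~\ref{ss.prep} reduces the lower bounds to finding a non-trivial cycle. In Sections~\ref{ss.sc}--\ref{ss.tow} we choose scales and build towers on them. In Section~\ref{ss.wind} we join the towers into a cycle.

\subsection{Preparation}
\label{ss.prep}

\begin{lemma}\label{L.amb}
{\bf [Indistinguishable errors]}
\begin{itemize}
\item[\textup{(a)}] Under the uniform rule, every heralded decoder fails with probability at least
\[
\tfrac12\,\P(\text{the edges damaged by $\omega$ contain a non-trivial cycle}).
\]
\item[\textup{(b)}] Let $(\omega,\omega')$ be any coupling of two copies of the burst process. There is a noise rule under which every blind decoder fails with probability at least
\[
\tfrac12\,\P(\text{the edges damaged by $\omega\cup\omega'$ contain a non-trivial cycle}).
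\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition on $\omega$, and let $C$ be a non-trivial cycle of damaged edges. The errors $E$ and $E+C$ are equally likely, have the same syndrome and have different classes. The decoder fails on at least one of them.

(b) If there is such a cycle $C$, write $C=E+E'$, where $E$ is damaged by $\omega$ and $E'$ by $\omega'$. Otherwise put $E=E'=\emptyset$. Select $(\omega,E)$ or $(\omega',E')$ by a fair coin. The selected bursts have the law of $\omega$, so the conditional law of the selected error given these bursts is a noise rule. Since $\partial E=\partial E'$, a blind decoder gives the same answer for both outcomes of the coin. When $C$ exists, this answer fails for at least one of them.
\end{proof}

A burst of radius at least $L/2$ damages a whole layer. Part (a) therefore gives
\begin{equation}\label{single}
P_2(L,n,p)\geq\tfrac12\Big(1-\exp\big(-pnL^2F(L/2)\big)\Big).
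\end{equation}
This is the lower bound in Theorem~\ref{T.power}, whose proof is now complete.

We also need a standard Peierls estimate. Given $W\in\N$, put $N=\lfloor L/W\rfloor$ and consider the disjoint squares
\begin{equation}\label{grid}
Q_i=Wi+\{0,\dots,W-1\}^2\subseteq\T,\qquad i\in\{0,\dots,N-1\}^2.
\end{equation}
We regard the index set as a cylinder, periodic in the first coordinate. If $i$ and $i'$ are nearest neighbours in the cylinder, then $Q_i$ and $Q_{i'}$ lie in a rectangle of $\T$ with sides at most $3W$. This rectangle includes the leftover strip if the strip lies between them.

\begin{lemma}\label{L.peierls}
{\bf [Circuits of good squares]}\\
Suppose that the indices $i$ are good independently, each with probability at least $\frac9{10}$. With probability tending to $1$ as $N\to\infty$, there is a self-avoiding nearest-neighbour circuit of good indices that winds once around the cylinder.
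\end{lemma}

\begin{proof}
If there is no such circuit, then by planar duality the two rims of the cylinder are joined by a self-avoiding path of bad indices, with diagonal steps allowed. Such a path has at least $N$ vertices. The probability that one exists is at most $N8^N10^{-N}$.
\end{proof}

\subsection{Choice of the scales}
\label{ss.sc}

For the rest of this section, assume the hypothesis of Theorem~\ref{T.dich}(b) and fix $p>0$. We may take $\theta>0$. Choose $\vartheta>\theta$ and $\delta\in(0,\frac14)$ such that
\begin{equation}\label{lam}
\vartheta<4\sqrt\lambda,\qquad\text{where}\quad\lambda=\log(q-2\delta).
\end{equation}
For $k\geq0$, put $\bar p_k=p/((k+1)(k+2))$, so that $\sum_k\bar p_k=p$.

The \emph{heights} are given by an integer $T_1\geq\max\{288,1/\delta\}$ and by $T_{k+1}=\lfloor(q-\delta)T_k\rfloor$. Then $T_{k+1}\geq e^\lambda T_k$, and since $e^\lambda\leq3$,
\begin{equation}\label{Tk}
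T_k\geq96\,e^{\lambda k}.
\end{equation}
Choose the first \emph{width} $W_1\geq2$ to be an integer so large that
\begin{align}
&\big(1-(1-e^{-\bar p_0})^{T_1}\big)^{W_1^2}\leq\tfrac1{20},\label{base}\\
&\frac{p\delta\,W^2F(3W)}{(2+\log_2W)^2}\geq e^{-\vartheta\sqrt{\log W}}\quad\text{for all }W\geq W_1.\label{supply}
\end{align}
The second condition can be met because $\vartheta>\theta$. Given $W_k$, put
\[
f_k=\vartheta\sqrt{\log W_k},\qquad\mu_k=T_ke^{-f_k}.
\]
If $\mu_k\geq3$, then stop and set $k_*=k$. Otherwise continue with
\begin{equation}\label{Wk}
W_{k+1}=W_k\Big\lceil\sqrt{24/\mu_k}\,\Big\rceil.
\end{equation}
The ratio $W_{k+1}/W_k$ is an integer that is at least $2$, and its square lies in $[24/\mu_k,96/\mu_k]$. None of these scales depends on $L$.

\begin{lemma}\label{L.stop}
{\bf [The recursion stops]}\\
The index $k_*$ is finite.
\end{lemma}

\begin{proof}
Suppose that it is not. By \eqref{Tk} and \eqref{Wk}, for all $k\geq1$,
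\[
2f_k(f_{k+1}-f_k)\leq f_{k+1}^2-f_k^2\leq\frac{\vartheta^2}2\log\frac{96}{\mu_k}\leq\frac{\vartheta^2}2(f_k-\lambda k).
\]
The positive numbers $z_k=f_k/k$ therefore satisfy
\[
(k+1)(z_{k+1}-z_k)=f_{k+1}-f_k-z_k
\leq\frac{\vartheta^2}4-\frac{\vartheta^2\lambda}{4z_k}-z_k
\leq\frac{\vartheta^2}4-\vartheta\sqrt\lambda.
\]
By \eqref{lam}, the right-hand side is a negative constant. Since the harmonic series diverges, $z_k\to-\infty$, which is a contradiction.
\end{proof}

\subsection{Towers}
\label{ss.tow}

Take $L\geq10W_{k_*}$, and for the moment let time run over $\Z$. Write $\omega$ as a union of independent burst processes $\omega_k$, $k\geq0$, with burst rates $\bar p_k$ and with the same law of the radius. Put $\omega_0'=\omega_0$. For $k\geq1$, put
\[
\omega_k'=
\begin{cases}
\omega_k,&q=2,\\
\{(x,t+T_k,r)\colon(x,t,r)\in\omega_k\},&q=3.
\end{cases}
\]
The $\omega_k'$ are independent and each has the law of $\omega_k$. Hence $\omega'=\bigcup_k\omega_k'$ has the law of $\omega$.

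Let $1\leq k\leq k_*$, and let $Q\subseteq\T$ be a square of side $W_k$. A \emph{$k$-plate over $Q$} is a burst $b$ of $\omega_k$ with $x_b\in Q$ and $r_b\geq3W_k$. It damages all edges of $Q\times\{t_b\}$. Since $W_k\geq2^k$, we have $\bar p_k\geq p/(2+\log_2W_k)^2$. By \eqref{supply}, for every set $I$ of at least $\delta T_k$ times,
\begin{equation}\label{plate}
\P(\text{there is a $k$-plate over $Q$ at a time in }I)\geq1-e^{-\mu_k}.
\end{equation}

Let $\mathcal T_k(Q,t)$ be the event that $Q\times[t,t+T_k]$ contains a path from its bottom layer to its top layer, each edge of which is damaged by a burst $b$ of $\bigcup_{i<k}(\omega_i\cup\omega_i')$ with $x_b\in Q$. We call such a path a \emph{tower}. The event depends only on the bursts of $\omega_0,\dots,\omega_{k-1}$ with $x_b\in Q$, and its probability does not depend on $Q$ or $t$.

\begin{lemma}\label{L.tower}
{\bf [Towers are likely on every scale]}\\
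$\P(\mathcal T_k(Q,t))\geq\frac{19}{20}$ for $1\leq k\leq k_*$.
\end{lemma}

\begin{proof}
Take $t=0$. For $k=1$, it is enough that, for some $x\in Q$, each of $(x,0),\dots,(x,T_1-1)$ is the centre of a burst of $\omega_0$. By \eqref{base}, this has probability at least $\frac{19}{20}$.

Assume the claim for some $k<k_*$. Divide a square $Q$ of side $W_{k+1}$ into squares $Q'$ of side $W_k$. There are at least $24/\mu_k$ of them. Let $I=\Z\cap[(1-\delta)T_k,T_k]$, which has at least $\delta T_k$ elements. Call $Q'$ \emph{successful} if:
\begin{itemize}
\item[(i)] There is a $k$-plate over $Q'$ at a time in $I$. Let $t'$ be the first such time.
\item[(ii)] The events $\mathcal T_k(Q',0)$ and $\mathcal T_k(Q',t')$ occur, and for $q=3$ so does $\mathcal T_k(Q',t'+T_k)$.
\end{itemize}
The events $\mathcal T_k$ are independent of $\omega_k$. Given $\omega_k$ satisfying (i), condition (ii) therefore has probability at least $1-\frac3{20}>\frac12$. By \eqref{plate} and $\mu_k<3$, the square $Q'$ is successful with probability at least
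\[
\tfrac12(1-e^{-\mu_k})\geq\frac{\mu_k}{2(1+\mu_k)}\geq\frac{\mu_k}8.
\]
Different squares $Q'$ are successful independently. Hence one of them is successful with probability at least $1-e^{-3}>\frac{19}{20}$.

Let $Q'$ be successful. The first tower meets layer $t'$, where the plate joins it to the second tower. If $q=3$, then the copy of the plate in $\omega_k'$ damages $Q'\times\{t'+T_k\}$, and this joins the second tower to the third. We obtain a path from layer $0$ to layer $t'+(q-1)T_k\geq T_{k+1}$ that never goes below layer $0$. Stopping it at its first visit to layer $T_{k+1}$ shows that $\mathcal T_{k+1}(Q,0)$ occurs.
\end{proof}

\subsection{Proof of Theorem~\ref{T.dich}(b)}
\label{ss.wind}

Let $k=k_*$, and take the squares in \eqref{grid} with $W=W_k$. Call $i$ good if $\mathcal T_k(Q_i,1)$ occurs and there is a $k$-plate over $Q_i$ at a time in $[1,1+T_k]$. These events are independent. By Lemma~\ref{L.tower}, \eqref{plate} and $\mu_k\geq3$, each has probability at least $\frac9{10}$. By Lemma~\ref{L.peierls}, with probability tending to $1$ as $L\to\infty$, a circuit of good indices winds once around the cylinder.

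Fix a tower over each square of this circuit, and let $i,i'$ be consecutive indices. The plate over $Q_i$ has radius at least $3W_k$. It therefore damages the whole rectangle that contains $Q_i$ and $Q_{i'}$, in a layer that both towers meet. Join the two towers by a path inside this rectangle. Together with pieces of the towers, these paths form a closed walk that follows the circuit of squares and so winds once around $\T$. Its edges, counted modulo $2$, form a non-trivial cycle damaged by $\omega\cup\omega'$.

The cycle lies between layers $1$ and $T_k+1$, so only bursts with times in $[0,T_k+1]$ are involved. For $n\geq n_0=T_k+2$, it therefore remains damaged when $\omega$ and $\omega'$ are restricted to the times $0,\dots,n-1$. If $q=2$, then $\omega'=\omega$ and Lemma~\ref{L.amb}(a) applies. If $q=3$, then Lemma~\ref{L.amb}(b) applies. \qed

\section{Failure of ordinary matching}
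\label{s.ord}

\begin{proof}[Proof of Theorem~\ref{T.ord}]
Since $F$ is non-increasing, the hypothesis provides a $W\in\N$ with $pW^3F(3W)\geq3\sigma$. Put $n=\lceil W/\sigma\rceil$, so that $(n-1)\sigma<W$. Take the squares in \eqref{grid}, and call $i$ good if some burst has $x_b\in Q_i$ and $r_b\geq3W$. These events are independent and have probability at least $1-e^{-3}$. By Lemma~\ref{L.peierls}, with probability tending to $1$ there is a self-avoiding circuit $i_1,\dots,i_m$ of good indices that winds once around the cylinder. We read its subscripts modulo $m$.

If there is no such circuit, put $E=\emptyset$. Otherwise, let $t_l$ be the time of a burst that makes $i_l$ good. That burst damages the shortest straight segment from $(Wi_l,t_l)$ to $(Wi_{l+1},t_l)$. Let $E$ be the union of these segments. This defines a noise rule, and $[E]\neq0$ whenever the circuit exists.

The syndrome consists of the pairs $(Wi_l,t_{l-1})$, $(Wi_l,t_l)$ with $t_{l-1}\neq t_l$. The two vertices of a pair are joined by a vertical segment of weight less than $W$, and this is the unique lightest path between them. Every path between vertices of different pairs has weight at least $W$. Thus the lightest path from a syndrome vertex to any other syndrome vertex is its own vertical segment. Every edge set with syndrome $\partial E$ contains edge-disjoint paths that pair up the vertices of $\partial E$. It follows that the union of the vertical segments is the unique edge set of least weight with this syndrome. Its class is $0$, so ordinary matching fails.
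\end{proof}

\section{Notation index}
\label{s.not}

\subsection{Model}
\begin{itemize}
\item $\T$, $V$, $\partial E$, $[E]$: torus, space-time graph, syndrome, class (Section~\ref{ss.model}).
\item $p$, $F$, $\omega$, $D_b$: burst rate, tail of the radius, burst process, support (Section~\ref{ss.model}).
\item $P_2$, $P_3$: optimal failure probability, heralded and blind (Section~\ref{ss.model}).
\item $\theta_q=4\sqrt{\log q}$: critical constants.
\end{itemize}

\subsection{Upper bounds}
\begin{itemize}
\item $H$, $\Psi$, $a$, $s$: spatial cost, test function, reward factor, range of links (Section~\ref{ss.const}).
\item $\rho$, $w(b)$, $\len$, $S$: length of a link, weight of a burst, length and weight of a polygon (Section~\ref{s.poly}).
\item $\ell_j$, $\Delta_j$, $h_j$, $K$: cost scale, its increment, block height, top level (Section~\ref{ss.blocks}).
\item $X_Q$, $m_j$, $u_j$, $g_j$: surplus, its moment, coefficients of the recursion (Sections~\ref{ss.surplus}--\ref{ss.mob}).
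\end{itemize}

\subsection{Lower bounds}
\begin{itemize}
\item $W_k$, $T_k$, $\mu_k$, $k_*$: widths, heights, supply of plates, last scale (Section~\ref{ss.sc}).
\item $\omega'$, $\mathcal T_k(Q,t)$: shifted burst process, tower event (Section~\ref{ss.tow}).
\end{itemize}

\end{document}
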